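\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{SUBMANIFOLDS WITH PLANAR NORMAL SECTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53B25; Secondary 53C35, 53C40}
\keywords{Normal sections, parallel submanifolds, generalized cones, symmetric $R$-spaces}

\begin{abstract}
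We show that a submanifold of a space form with pointwise planar normal sections is, apart from hypersurfaces, locally a generalized cone over a parallel submanifold. The nonparallel cones are missing from the classification recorded in the literature. We also determine all Euclidean submanifolds whose normal sections are plane curves.
\end{abstract}

\maketitle

\section{Introduction}
Let $f:M^n\to\Q^m_c$ be an isometric immersion into the simply connected space form of curvature $c$, and let $0\neq X\in T_xM$. The totally geodesic submanifold of $\Q^m_c$ through $f(x)$ with tangent space $\R f_*X\oplus N_fM(x)$ cuts a neighborhood of $x$ along a regular curve $\gamma$, called the \emph{normal section} at $x$ in the direction $X$. We say that $f$ has \emph{planar normal sections} if every such curve lies, near $x$, in a totally geodesic surface. We say that $f$ has \emph{pointwise planar normal sections} if the velocity of every such curve and its first two covariant derivatives in $\Q^m_c$ are linearly dependent at $x$. Throughout the article, manifolds are connected and immersions are smooth.

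If $\gamma$ has unit speed, the three vectors just mentioned are $X$, $\alpha(X,X)$ and, up to a multiple of $X$, $(\nabla_X\alpha)(X,X)$, where $\alpha$ is the second fundamental form. This gives the criterion of Chen \cite{Ch81,Ch82}: $f$ has pointwise planar normal sections if and only if
\begin{equation}\label{crit}
(\nabla_X\alpha)(X,X)\wedge\alpha(X,X)=0\quad\text{for all }X\in TM.
\end{equation}
Two classes of solutions are evident, namely hypersurfaces and \emph{parallel} submanifolds, those with $\nabla\alpha=0$. The latter were classified by Ferus \cite{Fe} for $c\geq0$, and by Takeuchi \cite{Ta} and Backes-Reckziegel \cite{BR} for $c<0$.

The problem of finding all Euclidean submanifolds with planar or pointwise planar normal sections goes back to Chen \cite{Ch81,Ch82}. He proved that a Euclidean submanifold which satisfies \eqref{crit} and lies in a round sphere is parallel. Surfaces were classified by Chen \cite{Ch83} and Chen-Li \cite{CL}. Submanifolds with planar geodesics have planar normal sections, and they were determined by Little \cite{Li} and Sakamoto \cite{Sa}. Besides affine subspaces and round spheres, they are the \emph{Veronese submanifolds}, that is, the standard embeddings of $\R P^d$, $\C P^d$, $\Ha P^d$, $d\geq2$, and $\mathbb{O}P^2$.

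The closest earlier work on the general case is by Arslan and West \cite{AW}. We know their result through Chen's survey \cite{Ch00}, according to which a nonparallel Euclidean submanifold $M^n$ with pointwise planar normal sections is locally a hypersurface of an affine $(n+1)$-space. In this form the statement is false, even for planar normal sections.

\begin{example}\label{ex}
Let $M^4\subset\R^6$ be the set of real $2\times3$ matrices of rank one. Similarities of $\R^6$ act transitively on it, so it suffices to look at the elementary matrix $E_{11}$. The tangent space there consists of the matrices supported in the first row and column. Over it, $M^4$ is the graph of
\[
F(X)=\frac{X_{21}}{1+X_{11}}\,(X_{12}E_{22}+X_{13}E_{23}).
\]
Each curve $t\mapsto F(tX)$ stays on a line, and so all normal sections are planar. However, no open subset of $M^4$ lies in a hyperplane. No open subset is parallel either, since $|\alpha|$ is inversely proportional to the distance to the origin.
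\end{example}

The aim of this article is to solve both classification problems, without using \cite{AW}. Let $Q'\subset\Q^m_c$ be a complete umbilical submanifold of codimension $\nu\geq0$, and let $g:L^{n-\nu}\to Q'$ be an isometric immersion. The \emph{generalized cone} over $g$ is the normal exponential map of $Q'$, restricted to the normal spaces of $Q'$ along $g$ and considered at its regular points. For $\nu=0$ it is $g$ itself. In Euclidean space it is either a cylinder $g\times\R^\nu$ or the product of $\R^{\nu-1}$ with the ordinary cone over a submanifold of a round sphere. We write $N_1(x)$ for the span of the image of $\alpha$ at $x$, and $\Delta(x)=\ker\alpha_x$ for the relative nullity space.

\begin{theorem}\label{main}
Let $f:M^n\to\Q^m_c$ be an isometric immersion with pointwise planar normal sections. Then exactly one of the following holds:
\begin{enumerate}[(i)]
\item $\dim N_1\leq1$ everywhere, and $f$ maps each component of the open set $\{\alpha\neq0\}$ into a totally geodesic $\Q^{n+1}_c$.
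\item $\dim N_1\geq2$ is constant, and near every point $f$ is a generalized cone over a parallel submanifold of an umbilical submanifold of $\Q^m_c$.
\end{enumerate}
Conversely, all immersions as in (i) or (ii) have pointwise planar normal sections.
\end{theorem}

No constant rank assumption is made. In particular, the two types cannot be glued to each other. The next result gives hypotheses under which the dichotomy quoted above does hold.

\begin{corollary}\label{cor}
Let $f:M^n\to\Q^m_c$ have pointwise planar normal sections and $\dim N_1\geq2$ at some point. If $\Delta=0$ at some point, or if $M^n$ is complete and $c\geq0$, then $f$ is parallel.
\end{corollary}

\begin{remark}
The condition $\Delta=0$ is automatic for Euclidean submanifolds lying in a sphere and for surfaces with $\dim N_1\geq2$, the cases treated by Chen and Chen-Li.
\end{remark}

When the normal sections are required to be plane curves, the list becomes short, and two exceptional examples appear.

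\begin{theorem}\label{planar}
Let $f:M^n\to\R^m$ be an isometric immersion with $\dim N_1\geq2$ at some point. Then $f$ has planar normal sections if and only if it is locally similar to an open part of $\R^k\times S$, $k\geq0$, where $S$ is one of the following:
\begin{enumerate}[(i)]
\item a Veronese submanifold;
\item a cone over a Veronese submanifold, with vertex equidistant from all its points;
\item the cone of real $a\times b$ matrices of rank one, where $2\leq a\leq b$ and $b\geq3$;
\item the cone of nonzero decomposable bivectors in $\Lambda^2\R^d$, where $d\geq5$;
\item the $11$-dimensional cone over $Sp(2)\subset\Ha^{2\times2}=\R^{16}$;
\item the $17$-dimensional cone in $\R^{27}$ over the Grassmannian
\[
G_2(\Ha^4)=\{A\in\Ha^{4\times4}:A^*=A,\ A^2=I,\ \tr A=0\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By central projection, a submanifold of $\Sp^m$ has planar normal sections in $\Sp^m$ exactly when its cone has them in $\R^{m+1}$. Thus Theorem \ref{planar} also settles the spherical case.
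\end{remark}

The proof of Theorem \ref{main} has the following steps.
\begin{enumerate}
\item Where $\dim N_1\geq2$, we show that $(\nabla_X\alpha)(X,X)=3\la e,X\ra\alpha(X,X)$ for a smooth vector field $e$. The task is then to prove that $e\in\Delta$.
\item We express the Gauss and Ricci equations as the closedness of a polynomial $1$-form on each tangent space. Differentiation gives further closed forms, whose essential terms involve only $\alpha$ and $e$.
\item An algebraic lemma shows that these forms force $e\in\Delta$, unless $\Delta$ has codimension two.
\item The remaining case reduces to surfaces, where we prove directly that $e=0$.
\item A first integral keeps $e$ bounded, and this prevents $\dim N_1$ from dropping.
\end{enumerate}
Theorem \ref{planar} then follows by computing normal sections inside maximal tori.

\section{Preliminaries}
This section has three parts. The first contains the algebraic result on which the classification rests. The second recalls what we need about parallel submanifolds, and the third relates generalized cones to a differential equation for $\alpha$.

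\subsection{Symmetric bilinear forms}
Let $V$ and $W$ be finite dimensional real vector spaces, the second one Euclidean, and let $\beta:V\times V\to W$ be symmetric and bilinear. Given $e,Z\in V$, we regard
\begin{equation}\label{quv}
q=\beta(X,X),\qquad u=\beta(e,X),\qquad v_Z=\beta(Z,X)
\end{equation}
as $W$-valued polynomials in $X\in V$. Here $d$ denotes the exterior derivative on $V$.

\begin{lemma}\label{alg}
Suppose that the image of $\beta$ spans a space of dimension $p\geq2$ and that $\dim(V/\ker\beta)\geq3$. Let $e\in V$. Assume that there are real $1$-forms $\varrho_Z$ on $V$, with coefficients bilinear in $Z$ and $X$, such that
\begin{equation}\label{Psi}
\Psi_Z=v_Z\la q,du\ra+u\la q,dv_Z\ra+q\,\varrho_Z
\end{equation}
is closed for every $Z\in V$. Then $e\in\ker\beta$.
\end{lemma}

\begin{proof}
Restricting to a complement of $\ker\beta$, we may assume that $\ker\beta=0$, $\dim V\geq3$ and $\dim W=p$. Suppose that $e\neq0$, so that $u\not\equiv0$. We first prove that
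\begin{equation}\label{uq}
u(X)\wedge q(X)=0\quad\text{for all }X\in V.
\end{equation}

\emph{The case $p\geq3$.} We claim that $dq$ has rank at least three somewhere. Otherwise the complex rational map $[q]:\mathbb{P}(V^\C)\dashrightarrow\mathbb{P}(W^\C)$ dominates an irreducible curve spanning $\mathbb{P}(W^\C)$. A general line also dominates this curve, so $p=3$ and the curve is a smooth conic. In a suitable basis of $W^\C$ the components of $q$, which are linearly independent, then satisfy $q_1q_3=q_2^2$. By unique factorization they are polynomials in two linear forms. This contradicts $\ker\beta=0$, and the claim follows.

Now evaluate
\[
d\Psi_Z=dv_Z\wedge\la q,du\ra+v_Z\la dq\wedge du\ra+du\wedge\la q,dv_Z\ra+u\la dq\wedge dv_Z\ra+d(q\varrho_Z)
\]
at the point $X=Z$, where $v_Z=q$ and $dv_Z=\frac12dq$. Since $\la dq\wedge dq\ra=0$, we obtain
\[
du\wedge\la q,dq\ra+dq\wedge\psi\equiv0\pmod{\R q}
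\]
for a real $1$-form $\psi$ with quadratic coefficients. Contraction with the position vector $X$ gives
\[
2|q|^2du-u\la q,dq\ra+s\,dq\equiv0\pmod{\R q},
\]
where $s=\psi(X)$ is a cubic polynomial. On $\{q\neq0\}$ this says that the map
\[
G=|q|^{-5/2}\left(2|q|^2u+sq\right)
\]
satisfies $dG=q\,\varpi$ for a real $1$-form $\varpi$. Hence $dq\wedge\varpi+q\,d\varpi=0$. Where $dq$ has rank at least three, its components orthogonal to $q$ include two independent $1$-forms, and so $\varpi=0$. Thus $G$ is constant on some open set.

If this constant were nonzero, then $(|q|^2)^5$ would be the fourth power of a real polynomial, so $|q|^2=\ell^4$ for a linear form $\ell$. Every component of $q$ would be bounded in absolute value by $\ell^2$, hence proportional to it, and we would have $p=1$. Therefore $G=0$ on an open set, which proves \eqref{uq}.

\emph{The case $p=2$.} Identify $W$ with $\C$, so that $\la a,b\ra=\re(a\bar b)$. Then
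\[
\Psi_Z=\tfrac12\bar q\,d(uv_Z)+q\,\varrho'_Z
\]
for a complex polynomial $1$-form $\varrho'_Z$. Extend all polynomials holomorphically to $V^\C$. The quadrics $q$ and $\bar q$ are linearly independent, because $p=2$. Let $\Gamma$ be an irreducible component of $\{q=0\}$ on which $\bar q\not\equiv0$. On the smooth part of $\Gamma$ we have $d\bar q\wedge d(uv_Z)=0$. Contracting with $X$, we see that $uv_Z/\bar q$ is constant there. Consequently,
\begin{equation}\label{Gamma}
uv|_\Gamma\in\C\,\bar q|_\Gamma\quad\text{for all }v\in\Span_\C\{v_Z:Z\in V\}.
\end{equation}
The dimension of this span is the rank of the quadric $q$. If the rank is at least three, then $\Gamma=\{q=0\}$ is irreducible and lies in no hyperplane, and \eqref{Gamma} is impossible. If the rank is one, then $\dim V\leq2$. So $q=yz$ with independent complex linear forms $y,z$, and
\[
u=ay+bz,\qquad a=\tfrac12z(e),\quad b=\tfrac12y(e).
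\]
We may assume that $b\neq0$. If $\bar q\not\equiv0$ on $\{y=0\}$, then \eqref{Gamma} with $v=z$ shows that $\bar y\bar z$ is a nonzero multiple of $z^2$ modulo $y$. Then $\bar y,\bar z\in\Span\{y,z\}$ and $\dim V=2$, which is excluded. Hence $y$ divides $\bar y\bar z$. It is not proportional to $\bar z$, as $q$ and $\bar q$ are independent, so we may take $y$ to be real. If $a\neq0$, the same argument would make $z$ proportional to $\bar z$, and $q$ to $\bar q$. Thus $u=bz$ with $b$ real, and \eqref{uq} holds.

\emph{Conclusion.} By \eqref{uq} and $p\geq2$, the linear map $u$ has rank at least two. Its components have no common factor, so $q=\omega u$ for a real linear form $\omega$, and $u$ is onto. Differentiation along $e$ gives $(2-\omega(e))u=\omega\,u(e)$. Comparing ranks, we get $\omega(e)=2$ and $u(e)=0$. So $\omega$ and the components $u_1,\dots,u_p$ of $u$ in an orthonormal basis $\xi_1,\dots,\xi_p$ are independent, and they are coordinates on $V$ because $\ker\beta=0$. For $Z=\partial/\partial u_1$ we have $v_Z=\frac12\omega\xi_1$. The pullback of $\la\Psi_Z,\xi_1\ra$ to the hyperplane $\{u_1=0\}$ is then
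\[
\tfrac12\,\omega^2(u_2\,du_2+\dots+u_p\,du_p),
\]
which is not closed. This contradiction shows that $e=0$.
\end{proof}

\subsection{Parallel submanifolds}\label{par}
A Euclidean submanifold $P$ is \emph{extrinsically symmetric} if it is invariant under the reflections in its affine normal spaces. If $P$ is compact, it is a compact symmetric space, and each tangent vector is tangent to a maximal totally geodesic flat torus. The dimension of these tori is the \emph{rank} of $P$. The group generated by the reflections acts transitively on the pairs formed by a point and a maximal torus through it.

The basic examples are the standard embeddings of the irreducible \emph{symmetric $R$-spaces}. Such an embedding is the orbit, under the isotropy representation of an irreducible symmetric space, of a nonzero vector on which the restricted roots take only the values $0,\pm1$. This vector corresponds to a node of the Dynkin diagram of the restricted root system. The complete list is due to Kobayashi-Nagano \cite{KN}; see also the tables in \cite{BCO}.

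\begin{theorem}[Ferus \cite{Fe}]\label{ferus}
A parallel submanifold of $\R^m$ is locally an open part of $\R^k\times P$, where $P$ is compact and extrinsically symmetric. Every such $P$ is an extrinsic product of standardly embedded irreducible symmetric $R$-spaces, each with its own scale.
\end{theorem}

\begin{theorem}[Eschenburg-Heintze-Quast \cite{EHQ}]\label{tori}
Every maximal torus of a compact extrinsically symmetric submanifold of $\R^m$ is an extrinsic product of round circles lying in mutually orthogonal planes.
\end{theorem}

The compact examples of rank one are the round spheres and the Veronese submanifolds. In rank two we need the following consequence of the list.

\begin{lemma}\label{list}
Let $P$ be a compact extrinsically symmetric submanifold of rank two with barycenter at the origin. Then $P=-P$ if and only if $P$ is a product of two round spheres or the cone over $P$ is one of (iii)--(vi) in Theorem \ref{planar}.
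\end{lemma}

\begin{proof}
A standard embedding is invariant under $-I$ exactly when the defining vector is conjugate to its negative under the Weyl group, that is, when its node is fixed by the opposition involution of the diagram. This fails for the Veronese submanifolds, which belong to an end node of $A_d$, $d\geq2$. The reducible case follows.

Up to the coincidences in low dimensions, the irreducible symmetric $R$-spaces of rank two are:
\begin{enumerate}[(a)]
\item the spaces $(\Sp^{a-1}\times\Sp^{b-1})/\Z_2$, the Grassmannians $\tilde G_2(\R^d)$ of oriented planes, and $Sp(2)$, whose cones are (iii), (iv) and (v);
\item the Grassmannians $G_2(\mathbb{F}^d)$, with $\mathbb{F}=\R,\C,\Ha$ and $d\geq4$, for the second node of $A_{d-1}$;
\item $SO(5)$ and $SO(10)/U(5)$, for a spin node of $D_5$;
\item $G_2(\Ha^4)/\Z_2$ and $E_6/Spin(10)U(1)$, for the end node of a long arm of $E_6$.
\end{enumerate}
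Those in (a) are visibly invariant under $-I$. The nodes in (b)--(d) are moved by the opposition involution, except for $d=4$ in (b). Finally, $G_2(\R^4)=(\Sp^2\times\Sp^2)/\Z_2$ and $G_2(\C^4)=\tilde G_2(\R^6)$ already occur in (a), while $G_2(\Ha^4)$ gives (vi).
\end{proof}

\subsection{Generalized cones}
We shall study the equation
\begin{equation}\label{rec}
(\nabla_Z\alpha)(X,Y)=\mu(Z)\alpha(X,Y)+\mu(X)\alpha(Y,Z)+\mu(Y)\alpha(X,Z),
\end{equation}
where $\mu=\la e,\cdot\,\ra$ is a smooth $1$-form. It is known as cyclic recurrence, and for nondegenerate hypersurfaces it is the classical condition of Maschke, Pick and Berwald characterizing quadrics. Clearly it implies \eqref{crit}.

Equip $TM$ with the projectively equivalent connection
\[
D_ZX=\nabla_ZX+\mu(Z)X+\mu(X)Z,
\]
and keep the normal connection on $N_fM$. Then \eqref{rec} becomes
\begin{equation}\label{Dalpha}
D_Z\alpha=-\mu(Z)\alpha.
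\end{equation}
Thus $D$-parallel transport preserves $\alpha$ up to a positive factor. In particular, $\dim N_1$ and $\dim\Delta$ are constant.

Part (ii) of the next lemma is an instance of the known description of submanifolds with umbilical conullity, for which see \cite{DT}. We include the argument.

\begin{lemma}\label{cone}
(i) A generalized cone over a parallel submanifold satisfies \eqref{rec}.

(ii) If $f$ satisfies \eqref{rec} and $\dim N_1\geq2$, then $f$ is locally a generalized cone over its restriction $g:L\to Q'$ to a leaf of $\Delta^\perp$. The second fundamental form of $g$ is $\alpha|_{TL}$, and it satisfies \eqref{rec} with the form $\mu|_{TL}$.
\end{lemma}

\begin{proof}
(i) At its regular points, the normal exponential map of $Q'$ represents $\Q^m_c$ locally as a warped product $B\times_wQ'$ (see \cite{No}), and the cone as $B\times_wL$. Let $T$ be tangent to $B$ and $X,Y,Z$ to $L$. Then $\alpha(T,\cdot)=0$ and $\alpha(X,Y)=\alpha_g(X,Y)$. On lifts of vector fields of $Q'$, covariant differentiation along $T$ is multiplication by $T(\log w)$. Hence
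\[
(\nabla_T\alpha)(X,Y)=-T(\log w)\alpha(X,Y),\qquad(\nabla_Z\alpha)(X,Y)=(\nabla_Z\alpha_g)(X,Y)=0,
\]
and $\nabla\alpha$ vanishes when two arguments are tangent to $B$. By the Codazzi equation, \eqref{rec} holds with $\mu=-d\log w$.

(ii) For a section $T$ of $\Delta$, equation \eqref{rec} gives $-\alpha(\nabla_ZT,X)=\mu(T)\alpha(Z,X)$, that is,
\[
\nabla_ZT+\mu(T)Z\in\Delta.
\]
So the leaves of $\Delta$ are totally geodesic in $M^n$, and hence in $\Q^m_c$. Moreover, $\Delta^\perp$ is integrable, with umbilical leaves whose mean curvature vector is the $\Delta$-component $e_0$ of $e$.

Let $L$ be such a leaf. Its normal bundle in $\Q^m_c$ is the sum of the parallel subbundles $\Delta$ and $N_fM$, and its shape operator in the direction $T\in\Delta$ is $\la e_0,T\ra I$. Since $\dim N_1\geq2$, we have $\dim L\geq2$, and the Codazzi equation shows that $e_0$ is parallel in this normal bundle.

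For $c\neq0$, regard $\Q^m_c$ as a quadric in Euclidean or Lorentzian space. For any $c$, put $\eta=e_0-cf$. Along $L$ we have $d\eta=-(|e_0|^2+c)\,df$, so the vector space $E=f_*TL\oplus N_fM\oplus\R\eta$ is constant. Thus $f(L)$ lies in an affine subspace parallel to $E$. If $c\neq0$, let $Q'$ be its intersection with $\Q^m_c$. If $c=0$, let $Q'$ be the subspace itself when $e_0=0$, and otherwise its hypersphere through $f(L)$ with center $f+e_0/|e_0|^2$. In all cases $Q'$ is umbilical and has normal space $\Delta$ along $L$. Hence $f$ is locally the generalized cone over $g=f|_L$. The last assertion holds because the Levi-Civita connections of $L$ and $M^n$ differ by a term in $\Delta$.
\end{proof}

\section{Proofs}
We need three more lemmas. From now on $q=\alpha(X,X)$, viewed as a polynomial on each tangent space.

\begin{lemma}\label{div}
If $f$ satisfies \eqref{crit}, then \eqref{rec} holds on the open set $U=\{\dim N_1\geq2\}$ for a unique smooth $1$-form $\mu$.
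\end{lemma}

\begin{proof}
Put $C(X)=(\nabla_X\alpha)(X,X)$. By the Codazzi equation, \eqref{rec} is equivalent to $C=3\mu q$. Over $U$ the bundle map $\mu\mapsto\mu q$ is injective, so its image is a smooth subbundle. It therefore suffices to find $\mu$ at each point of a dense subset of $U$.

At a point where the components of $q$ have no common factor, \eqref{crit} and unique factorization give $\mu$. It remains to consider an open subset of $U$ on which they have a common factor everywhere. There $q=\omega\lambda$, where $\omega$ is a linear form and $\lambda:T_xM\to N_fM(x)$ is linear of rank at least two. By \eqref{crit}, $C=s\lambda$ for a quadratic form $s$.

The line $\R\omega$ is unique, hence depends continuously on $x$. Near a given point, choose a normal field $\xi$ such that $\la\lambda,\xi\ra$ is independent of $\omega$. The two distinct factors of $\la q,\xi\ra$ vary smoothly, so $\omega$ and $\lambda$ can be taken smooth. For $X\in\ker\omega$ and any $Z$ we then have
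\[
3(\nabla_Z\omega)(X)\,\lambda(X)=3(\nabla_Z\alpha)(X,X)=dC_X(Z)=ds_X(Z)\,\lambda(X)+s(X)\lambda(Z).
\]
Choosing $Z$ with $\lambda(Z)\notin\R\lambda(X)$, we get $s(X)=0$. Thus $\omega$ divides $s$, as required.
\end{proof}

The second lemma supplies the hypothesis of Lemma \ref{alg}. Set
\[
\rho(Z,X)=(\nabla_Z\mu)(X)-\mu(Z)\mu(X),\qquad\sigma=\rho-c\la\,,\ra.
\]

\begin{lemma}\label{closed}
Suppose that $f$ satisfies \eqref{rec} and $\dim N_1\geq2$, and let $x\in M^n$.
\begin{enumerate}[(i)]
\item The $N_fM(x)$-valued $1$-form on $T_xM$ given by
\[
\Phi_X(Y)=\alpha(X,A_{q(X)}Y)+\sigma(Y,X)\,q(X)
\]
is closed.
\item If $T\in\Delta(x)$, then $\sigma(T,\cdot)=\sigma(\cdot,T)=0$.
\item If $\Delta(x)$ has codimension at least three, then $e(x)\in\Delta(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating \eqref{rec} and using the Ricci identity, we find
\begin{equation}\label{ricci}
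\begin{split}
R^\perp(Z,Y)q-2\alpha(R(Z,Y)X,X)={}&\big(\rho(Z,Y)-\rho(Y,Z)\big)q\\
&+2\rho(Z,X)\alpha(X,Y)-2\rho(Y,X)\alpha(X,Z).
\end{split}
\end{equation}
The Ricci and Gauss equations read
\begin{align*}
R^\perp(Z,Y)\xi&=\alpha(Z,A_\xi Y)-\alpha(Y,A_\xi Z),\\
R(Z,Y)X&=c\big(\la Y,X\ra Z-\la Z,X\ra Y\big)+A_{\alpha(Y,X)}Z-A_{\alpha(Z,X)}Y.
\end{align*}
With these, \eqref{ricci} says that
\[
\alpha(Z,A_qY)+2\alpha(X,A_{\alpha(X,Z)}Y)+\sigma(Y,Z)q+2\sigma(Y,X)\alpha(X,Z)
\]
is symmetric in $Y$ and $Z$. This expression is the derivative of $X\mapsto\Phi_X(Y)$ along $Z$, which proves (i).

For $Z=T\in\Delta$ the symmetry gives
\[
\sigma(Y,T)q=\sigma(T,Y)q+2\sigma(T,X)\alpha(X,Y).
\]
As $\dim N_1\geq2$, the map $\alpha(X,\cdot)$ has rank at least two for generic $X$. Hence $\sigma(T,\cdot)=0$, and then $\sigma(\cdot,T)=0$. This is (ii).

The closed forms make up the subbundle $S^4T^*M\otimes N_fM$ of $S^3T^*M\otimes T^*M\otimes N_fM$, which is parallel for $D$. So $D_Z\Phi$ is closed. In an orthonormal frame,
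\[
\alpha(X,A_qY)=\sum_i\alpha(X,E_i)\la\alpha(E_i,Y),q\ra.
\]
This is cubic in $\alpha$ and linear in the inverse metric $\mathsf{k}=\sum_iE_i\otimes E_i$, which satisfies
\[
D_Z\mathsf{k}=2\mu(Z)\mathsf{k}+Z\otimes e+e\otimes Z.
\]
Using \eqref{Dalpha}, we obtain
\[
\begin{split}
(D_Z\Phi+\mu(Z)\Phi)_X(Y)={}&\alpha(X,Z)\la\alpha(e,Y),q\ra+\alpha(X,e)\la\alpha(Z,Y),q\ra\\
&+(D_Z\sigma)(Y,X)\,q.
\end{split}
\]
This is a closed form of type \eqref{Psi} for $\beta=\alpha_x$, and (iii) follows from Lemma \ref{alg}.
\end{proof}

The third lemma concerns surfaces. For $c=0$ it is covered by the classification of Chen-Li \cite{CL}, but we need it for all $c$.

\begin{lemma}\label{surf}
If $f:M^2\to\Q^m_c$ satisfies \eqref{rec} and $\dim N_1\geq2$, then $\mu=0$.
\end{lemma}

\begin{proof}
By continuity it suffices to work on an open set where $R^\perp$ vanishes either everywhere or nowhere. In the first case there is a local orthonormal frame with $\alpha(E_1,E_2)=0$, and the vectors $\eta_i=\alpha(E_i,E_i)$ are independent. Then
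\[
\mu(E_2)\eta_1=(\nabla_{E_1}\alpha)(E_1,E_2)=\la\nabla_{E_1}E_1,E_2\ra(\eta_1-\eta_2).
\]
So $\mu(E_2)=0$, and likewise $\mu(E_1)=0$.

Suppose now that $J=R^\perp(E_1,E_2)\neq0$. By \eqref{ricci} there is an endomorphism $B$ of $T_xM$ with $Jq(X)=2\alpha(BX,X)$. Thus $B$, acting as a derivation, preserves the space of quadratic forms $\la q,\xi\ra$, $\xi\in N_1$, and has the same eigenvalues there as the nonzero skew-symmetric map $J|_{N_1}$. If $b_1,b_2$ are the eigenvalues of $B$, those on quadratic forms are $2b_1$, $b_1+b_2$, $2b_2$. Hence $b_1=-b_2$ is imaginary and nonzero, and $B$ is multiplication by $b_1$ in some complex linear coordinate $z$ on $T_xM$. Write
\[
q=\re(z^2)\,\xi_1+\im(z^2)\,\xi_2+|z|^2\xi_0.
\]
Then $J\xi_0=0$, $J\xi_1=\kappa\xi_2$ and $J\xi_2=-\kappa\xi_1$ for some $\kappa\neq0$. So the $\xi_i$ are mutually orthogonal, and $|\xi_1|=|\xi_2|\neq0$. It follows that $|q(X)|=\la HX,X\ra$ for a smooth positive definite self-adjoint tensor $H$. Differentiating $|q|$ by means of \eqref{rec}, we get
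\begin{equation}\label{H}
\la(\nabla_ZH)X,X\ra=\mu(Z)\la HX,X\ra+2\mu(X)\la HX,Z\ra.
\end{equation}

If $\xi_0\neq0$, every self-adjoint operator of $T_xM$ is a shape operator. By the Ricci equation $A_{\xi_0}$ commutes with all of them. So $A_{\xi_0}$, and with it $H$, is a multiple of $I$. This holds on an open set, since $\dim N_1=3$ is constant. Comparing \eqref{H} for $X\perp Z$ and for $X=Z$ gives $\mu=0$.

If $\xi_0=0$, we rescale $z$ and identify $T_xM$ and $N_1(x)$ with $\C$, the latter isometrically, so that
\[
\alpha(X,Y)=XY,\qquad\la HX,Y\ra=\re(X\bar Y).
\]
Put $a=\frac12\tr H$ and $\delta=\det H>0$. The Gauss equation gives the curvature $K=c-2\delta$. We have $HX=aX+b\bar X$ for some $b\in\C$, and $A_\xi Y=H(\xi\bar Y)$. Writing $\sigma(Y,X)=2\re\big((s_1X+s_2\bar X)\bar Y\big)$, we find
\[
\Phi=\big((a+s_1)X^3+s_2X^2\bar X\big)\,d\bar X+\big(bX\bar X^2+\bar s_1X^2\bar X+\bar s_2X^3\big)\,dX.
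\]
By Lemma \ref{closed}, $s_2=b$ and $3(a+s_1)=\bar s_1$, so $s_1=-3a/2$. Thus $\sigma$ corresponds to the endomorphism $2H^2-5aH=-aH-2\delta I$. In other words,
\begin{equation}\label{nablae}
\nabla_Ye=\mu(Y)e+KY-aHY.
\end{equation}
In particular $\nabla\mu$ is symmetric. By \eqref{H}, $H$ is a Codazzi tensor and
\[
Z(a)=a\mu(Z)+\mu(HZ),\qquad Z(K)=-2Z(\delta)=-8\delta\mu(Z).
\]
In dimension two we also have $\mu(HZ)HY-\mu(HY)HZ=\delta(\mu(Z)Y-\mu(Y)Z)$. Differentiating \eqref{nablae} and skew-symmetrizing therefore yields
\[
R(Z,Y)e=(K+9\delta)\big(\mu(Y)Z-\mu(Z)Y\big).
\]
The left-hand side equals $K(\mu(Y)Z-\mu(Z)Y)$. Since $\delta>0$, we conclude that $\mu=0$.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\dim N_1\leq1$ everywhere. On $\{\alpha\neq0\}$ we can write locally $\alpha=h\,\xi$ with $|\xi|=1$. By \eqref{crit}, $\nabla^\perp_X\xi=0$ whenever $h(X,X)\neq0$, and hence for all $X$. So $N_1$ is parallel, and (i) follows by the usual reduction of codimension \cite{DT}.

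Otherwise, let $U_0$ be a component of $U=\{\dim N_1\geq2\}$. By Lemma \ref{div}, equation \eqref{rec} holds on $U_0$, so $\dim N_1$ and $\dim\Delta$ are constant there. We claim that $e\in\Delta$. If $\Delta$ has codimension at least three, this is Lemma \ref{closed}(iii). If not, the leaves of $\Delta^\perp$ are surfaces, and Lemmas \ref{cone}(ii) and \ref{surf} show that $\mu$ vanishes on them. This proves the claim. By Lemma \ref{cone}(ii), $f|_{U_0}$ is locally a generalized cone over a parallel submanifold.

It remains to see that $U_0=M^n$. Since $e\in\Delta$, equation \eqref{rec} and the relation $\sigma(Z,e)=0$ from Lemma \ref{closed}(ii) give
\[
Z|\alpha|^2=2\mu(Z)|\alpha|^2,\qquad Z|e|^2=2\mu(Z)(|e|^2+c).
\]
Hence $(|e|^2+c)/|\alpha|^2$ is constant on $U_0$. Let $\gamma:[0,1]\to M^n$ be a smooth curve with $\gamma([0,1))\subset U_0$. Since $\alpha$ is bounded along $\gamma$, so is $\mu$. Thus $D$-parallel transport along $\gamma$ solves a linear differential equation with bounded coefficients, and has an invertible limit as $t\to1$. The factor $\exp(-\int_0^t\mu(\gamma'))$ has a positive limit too. By \eqref{Dalpha}, $\dim N_1(\gamma(1))=\dim N_1(\gamma(0))$, so $\gamma(1)\in U_0$. Therefore no curve leaves $U_0$, and (ii) holds.

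The converse follows from \eqref{crit} and Lemma \ref{cone}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have just seen that \eqref{rec} holds on $M^n$, with $e\in\Delta$ and $\dim\Delta$ constant. If $\Delta=0$, then $e=0$ and $f$ is parallel. Suppose that $\Delta\neq0$ and that $M^n$ is complete. A unit speed geodesic $\gamma:\R\to M^n$ that starts tangent to $\Delta$ remains so. By Lemma \ref{closed}(ii), the function $\varphi=\mu(\gamma')$ satisfies $\varphi'=\varphi^2+c$. For $c>0$ this equation has no solution on $\R$, and for $c=0$ its only solution on $\R$ is zero. Hence $e=0$ again.
\end{proof}

\subsection{Proof of Theorem \ref{planar}}

\begin{proof}
By Theorems \ref{main} and \ref{ferus}, we only have to decide which submanifolds $\R^k\times S$ have planar normal sections, where $S$ is either a compact extrinsically symmetric submanifold $P$, or the cone with vertex $0$ over such a $P$ contained in the unit sphere. In the second case the affine normal spaces of $P$ pass through $0$, so the group described in Subsection \ref{par} acts linearly. In both cases similarities act transitively on $\R^k\times S$, and it suffices to consider one point $x\in P$.

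Write a submanifold near $x$ as the graph of a map $F$ from its tangent space to its normal space. The normal section in the direction $X$ is $t\mapsto x+tX+F(tX)$. It is planar if and only if $F(tX)$ stays on a line through the origin for small $t$. The factor $\R^k$ does not affect $F$, so we discard it. For a cone we have
\[
F(sx+X)=(1+s)F\big(X/(1+s)\big),\qquad X\in T_xP.
\]
Thus in both cases only the directions $X\in T_xP$ need to be tested.

Every such $X$ is tangent to a maximal torus $\mathcal{T}$ of $P$. Let $r$ be its dimension. By Theorem \ref{tori}, $\mathcal{T}$ is parametrized near $x$ by
\begin{equation}\label{torus}
x+\sum_{i=1}^rt_iE_i+\sum_{i=1}^r\varphi_i(t_i)\eta_i,\qquad\varphi_i(t)=R_i\Big(R_i-\sqrt{R_i^2-t^2}\Big).
\end{equation}
Here $R_i$, $E_i$ and $\eta_i$ are the radius, the unit tangent and the curvature vector of the $i$-th circle. The $\eta_i$ are nonzero and mutually orthogonal, and they are normal to $P$ because $\mathcal{T}$ is totally geodesic. Write $X=\sum a_iE_i$. If the numbers $|a_i|/R_i$ are nonzero and distinct, the functions $\varphi_i(a_it)$ are linearly independent, as their Taylor series show.

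For $S=P$, formula \eqref{torus} gives $F(tX)=\sum\varphi_i(a_it)\eta_i$. So all normal sections are planar if and only if $r=1$. Round spheres have $\dim N_1=1$, and we are left with case (i).

For the cone, the vectors $\eta_i^0=\eta_i+x$ are normal to $S$, since $\la\eta_i,x\ra=-1$. Put $\theta(t)=1-\sum\varphi_i(a_it)$. Dividing \eqref{torus} by $\theta(t)$, we obtain
\[
F\Big(\frac{t}{\theta(t)}X\Big)=\frac1{\theta(t)}\sum_{i=1}^r\varphi_i(a_it)\eta_i^0.
\]
So all normal sections tangent to $\mathcal{T}$ are planar if and only if the $\eta_i^0$ span at most a line. This is automatic for $r=1$. The cone over a round sphere has $\dim N_1\leq1$, so rank one gives exactly case (ii). Since $\la\eta_i^0,\eta_j^0\ra=-1$ for $i\neq j$, the condition fails for $r\geq3$.

For $r=2$, the condition means that $x\in\Span\{\eta_1,\eta_2\}$, that is, that $0$ lies in the affine hull of $\mathcal{T}$. If so, then $0$ is the center of $\mathcal{T}$, being equidistant from all its points. Hence $-x\in P$, and $P=-P$ by homogeneity. Conversely, suppose that $P=-P$. Some maximal torus contains both $x$ and $-x$, so its affine hull contains $0$. By transitivity the same holds for every maximal torus.

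Thus the cones of rank two with planar normal sections are those with $P=-P$, which are listed in Lemma \ref{list}. The cone over a product of two spheres with barycenter $0$ is a hypersurface of its linear span, so it has $\dim N_1=1$. The others are cases (iii)--(vi).
\end{proof}

\end{document}
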